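# Bounded error in randomized bounded arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antonelli, Dal Lago, Davoli, Oitavem and Pistone proved that the random functions $\Sigma^b_1$-representable in the theory $\mathsf{RS}^1_2$ are exactly the polynomial-time ones. We strengthen their theorem so that the same theory also proves properties of the output distribution. This gives exact characterizations, by provability, of BPP, of RP and of Las Vegas sampling. In particular, BPP has an effective enumeration by bounded-error polynomial-time machines, where the error constant may depend on the machine. The method also gives a logic with decidable syntax for BPP on unordered structures. If $\mathrm{prBPP}=\mathrm{prP}$, this logic answers positively the question of Chandra and Harel on enumerating the polynomial-time queries.

## 1. Previous results

A *random function* assigns to each binary string a probability distribution on binary strings. Tuples are coded as strings. RFP is the class of random functions computed by probabilistic Turing machines with fair coins in worst-case polynomial time.

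Let $R$ be the theory $\mathsf{RS}^1_2$ of [1], called $R\Sigma^b_1$-NIA in [2]. It is a theory of binary strings with a unary predicate $\mathtt{Flip}$, basic axioms for the string operations, and induction on notation for $\Sigma^b_1$ formulas. Its axioms hold in the standard model under every interpretation $\eta$ of $\mathtt{Flip}$. We write $\epsilon$ for the empty string and $s\preceq t$ for $|s|\le|t|$.

A *program* is a $\Sigma^b_1$ formula $G(x,y)$, containing a conjunct $y\preceq t(x)$, such that $R\vdash\forall x\,\exists!y\,G(x,y)$. By Parikh's theorem the explicit bound on $y$ is no restriction [1]. For each $\eta$, a program defines a function $G^\eta$. Let $D_G(x)$ be the distribution of $G^\eta(x)$ for uniformly random $\eta$.

**Theorem 0** ([1, 2]). *For every program $G$, the map $(x,\eta)\mapsto G^\eta(x)$ is computable in polynomial time with oracle $\eta$. The random functions $D_G$ are exactly the members of RFP.*

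This theorem gives no control over error probabilities. The later paper [2] characterizes BPP by requiring an error bound to be *true*. It also defines the subclass $\mathrm{BPP}_T$ for which a theory $T$ *proves* error at most $1/3$, and places polynomial identity testing in $\mathrm{BPP}_{I\Delta_0+\mathrm{Exp}}$. It states:

> "The existence of an effective enumerable family of algorithms deciding all and only the problems in BPP is still an open question."

The theories of Jeřábek [15] and of Chen, Li, Oliveira and Williams [5] formalize much probabilistic reasoning, but are not known to give such a family. Hartmanis and Hemachandra [12] constructed an oracle relative to which BPP has no complete language. Relative to it, BPP has no enumeration by polynomially clocked machines with error $1/3$.

There is a parallel problem for unordered finite structures. Eickmeyer and Grohe [7] gave a logic capturing BPP, but its syntax is undecidable. Chandra and Harel [4] asked for an effective enumeration of polynomial-time machines computing exactly the isomorphism-invariant polynomial-time queries. Gurevich's version [11] also requires the time bound to be computable from the index; see [10, §1.1] for both formulations. A positive answer to Chandra and Harel is known to follow from polynomial-time graph canonization (see [10]). It also follows from the existence of a p-optimal propositional proof system [6], which is conjectured not to exist.

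## 2. New results

### Expressing probabilities

For a program $G$, let $b_G(n)$ be $n+1$ plus the sum of the evident polynomial length bounds for all terms in $G$, when $|x|=n$ and the other variables obey their bounds. Then $G(x,y)$ depends only on the *table* of values of $\mathtt{Flip}$ on strings of length at most $b_G(|x|)$. Put

$$\mathrm{Big}_G(x,w)\ :\Longleftrightarrow\ |w|\ge 2^{2^{b_G(|x|)+1}}.$$

When this holds, we can list all tables and evaluate $G$ on each by brute force, in time polynomial in $|w|$. Let $D_G(x;w)$ be the resulting sorted list of outputs with their nonzero probabilities, in lowest terms. When $\mathrm{Big}_G(x,w)$ fails, let it be the empty list. This is a polynomial-time function of $(x,w)$, so it is available in $R$.

The string $w$ only guarantees that the sample space exists. Every $x$ has such a $w$ in the standard model, and provably so in $R+\mathrm{Exp}$. The sentences below therefore have their ordinary meaning.

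A *specification* is a polynomial-time predicate $\Phi(x,D,w)$ such that

$$R\vdash\ |w|\le|w'|\wedge\Phi(x,D,w')\to\Phi(x,D,w).$$

A distribution $D$ *meets $\Phi$ at $x$* if $\Phi(x,D,w)$ holds for all $w$. Every co-recursively enumerable property of $(x,D)$ has this form: let $\Phi$ say that no violation is found within $|w|$ steps. For polynomial-time properties, $w$ is a dummy variable. Define the sentence

$$\mathrm{Ev}_\Phi(G):\quad \exists v\,\forall x,w\ \big(|x|\ge|v|\wedge \mathrm{Big}_G(x,w)\to\Phi(x,D_G(x;w),w)\big).$$

It is true exactly when $D_G(x)$ meets $\Phi$ at all sufficiently long $x$.

### The strengthened representation theorem

**Theorem A.** *Let $\Phi$ be a specification such that $R\vdash\mathrm{Ev}_\Phi(H)$ for at least one program $H$. For every random function $f$, the following are equivalent.*

1. *$f\in\mathrm{RFP}$, and $f(x)$ meets $\Phi$ at all sufficiently long $x$.*
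2. *$f=D_K$ for a program $K$ with $R\vdash\mathrm{Ev}_\Phi(K)$.*

*More precisely, whenever $\mathrm{Ev}_\Phi(G)$ is true, there is such a $K$ with $K^\eta=G^\eta$ for every $\eta$.*

The trivial specification gives the characterization in Theorem 0. The hypothesis on $\Phi$ is necessary for any $f$ to satisfy (2). In all our applications a constant program serves as $H$.

The next theorem allows no exceptional inputs. Following Gill [9], a machine computes $g$ with *bounded error* if there is a $\delta>0$ such that, on every input $x$, it outputs $g(x)$ with probability at least $1/2+\delta$. By repetition this defines the same polynomial-time class as the constant $2/3$. Define

$$\mathrm{BE}(G):\quad \exists k\ge1\ \forall x,w\ \big(\mathrm{Big}_G(x,w)\to\exists y\ D_G(x;w)(y)\ge \tfrac12+\tfrac1k\big),$$

$$\mathrm{OS}(G):\quad \exists k\ge1\ \forall x,w\ \big(\mathrm{Big}_G(x,w)\to D_G(x;w)(1)\notin(0,\tfrac1k)\big),$$

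where $k$ is an integer written in binary.

A random function $f$ is *Las Vegas samplable* if, for some polynomial $q$, some machine on input $x$ has output distribution exactly $f(x)$ and runs longer than $q(|x|+t)$ steps with probability at most $2^{-t}$, for all $t$. This class strictly contains RFP. For example, it contains the uniform distribution on three points, whereas all RFP probabilities are dyadic.

For a program $G$, take the first nonempty string among $G^\eta(1^t0x)$, $t=0,1,\dots$, and delete its first bit. If this string exists almost surely, let $G^\infty(x)$ be its distribution. Let $\Lambda(z,D)$ be the specification "if $z=1^t0x$, then $D(\epsilon)\le2^{-t}$".

**Theorem B.**

1. *A function $g$ on strings is computable in polynomial time with bounded error if and only if there is a program $G$ with $R\vdash\mathrm{BE}(G)$ and $D_G(x)(g(x))>1/2$ for all $x$. For characteristic functions, this characterizes BPP.*
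2. *A language is in RP if and only if it equals $\{x:D_G(x)(1)>0\}$ for a program $G$ with $R\vdash\mathrm{OS}(G)$.*
3. *A random function is Las Vegas samplable if and only if it equals $G^\infty$ for a program $G$ with $R\vdash\mathrm{Ev}_\Lambda(G)$.*

**Corollary C.** *There are two computable lists of probabilistic machines, each computing all and only the bounded-error polynomial-time functions. The same holds for BPP languages.*

1. *In the first list, every machine has an explicit polynomial clock and bounded error. Its error is at most $2^{-|x|-2}$ on all but finitely many inputs.*
2. *In the second list, every machine has error at most $2^{-|x|-2}$ on every input and runs in expected polynomial time.*

This answers the question quoted in Section 1 under two standard definitions of a BPP algorithm.

### Unordered structures

A *property* is an isomorphism-closed class of nonempty finite structures over a finite relational vocabulary.

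**Theorem D.** *There is a logic $\mathcal L$ with decidable syntax such that the following hold.*

1. *$\mathcal L$ defines exactly the BPP properties. From a sentence one can compute a polynomially clocked machine that decides it with bounded error.*
2. *Suppose $\mathrm{prBPP}=\mathrm{prP}$. From a sentence one can compute a polynomial $q$ and a deterministic machine that decides the sentence on all $n$-element structures in time $q(n)+O(1)$. Hence $\mathcal L$ defines exactly the polynomial-time properties, and the Chandra–Harel question has a positive answer.*

By Impagliazzo and Wigderson [14], the hypothesis in (2) holds if some language in $\mathrm E$ requires circuits of size $2^{\Omega(n)}$ at all large lengths.

### Limits

We do not prove $\mathrm{BPP}=\mathrm{BPP}_T$, which requires error $1/3$ on every input together with worst-case polynomial time. The machine constructions in Corollary C relativize, and no relativizing argument can combine their two guarantees.

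**Theorem E.** *There is an oracle $O$ relative to which no recursively enumerable set of worst-case polynomial-time machines, each with error at most $1/3$ on every input, covers $\mathrm{BPP}^O$. This holds even if the machines come without clocks.*

The clocked case follows from [12].

We also do not settle Gurevich's version of the Chandra–Harel question, since we do not compute the additive constant in Theorem D(2). Finally, Theorems A and B are extensional, like Theorem 0: $R$ need not prove that the new program agrees with the original algorithm.

### Method and credit

Our programs check their own specification on very short inputs. This guard is the looking-back device of Ladner [16] and Schöning [18]. A related check for order-invariance appears in [11], and random orders are used in [7].

A guard leaves finitely many bad inputs, with no effective bound on their length. The additional work is to behave correctly on those inputs too. We do this by excluding ties, or by detecting a near-tie and then computing the exact answer.

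## 3. Counting in $R$

The theory $R$ contains Ferreira's string version of Buss's $S^1_2$. We use the following standard facts [3, 8].

Every polynomial-time algorithm, written as a Cobham definition, has a $\mathtt{Flip}$-free $\Sigma^b_1$ graph. The theory proves its totality, uniqueness, a polynomial length bound and its defining equations. We use such functions as symbols, with induction on notation for open formulas. In particular, $R$ proves the usual laws of rational arithmetic, and of sums and cardinalities over explicitly given lists. These laws are all the probability theory that we formalize.

A *sampler* is a polynomial-time function $h(x,r)$ together with a polynomial $m(n)\ge n+1$ with nonnegative integer coefficients. Let $D_h(x)$ be the distribution of $h(x,r)$ for uniform $r\in\{0,1\}^{m(|x|)}$. Choose a term $s(x)$ of length $m(|x|)$, and let $G_h(x,y)$ be

$$\exists r\preceq s(x)\ \Big[\,|r|=|s(x)|\ \wedge\ \forall u\subsetneq r\ \big(u1\subseteq r\leftrightarrow\mathtt{Flip}(1^{|u|})\big)\ \wedge\ h(x,r)=y\,\Big],$$

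together with the length bound on $y$. Here $\subseteq$ is the prefix relation. Existence of $r$ follows by $\Sigma^b_1$ induction on notation, and uniqueness by comparing bits. After its bounded existential quantifiers are moved to the front, $G_h$ is a program.

For programs $G,H$ and a polynomial-time predicate $c$, put

$$[c;G,H](x,y):\quad (c(x)\wedge G(x,y))\vee(\neg c(x)\wedge H(x,y)).$$

Bound $y$ by the concatenation of the two output bounds. Both $c$ and $\neg c$ have $\Sigma^b_1$ definitions, so this is again a program. Its polynomial $b$ dominates $b_G$ and $b_H$.

**Lemma 1.** *$R$ proves the following.*

(a) *If $\mathrm{Big}_G(x,w)$ and $\mathrm{Big}_G(x,w')$, then $D_G(x;w)=D_G(x;w')$.*

(b) *If $\mathrm{Big}_{G_h}(x,w)$ and $m=m(|x|)$, then*
$$D_{G_h}(x;w)(y)=2^{-m}\,\#\{r\in\{0,1\}^m:h(x,r)=y\}.$$

(c) *If $K=[c;G,H]$ and $\mathrm{Big}_K(x,w)$, then $D_K(x;w)$ equals $D_G(x;w)$ when $c(x)$ holds, and $D_H(x;w)$ otherwise.*

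*Proof.* Part (a) holds because the brute-force algorithm uses $w$ only as a time budget.

For a table $T$, let $G[T]$ be $G$ with each atom $\mathtt{Flip}(s)$ replaced by $T(s)=1$. Under the relevant Big hypothesis, each quantifier ranges over an explicit list. By external induction on subformulas, $R$ proves that the brute-force evaluator agrees with $G[T]$. It also proves that $G[T](x,y)$ depends only on entries at strings of length at most $b_G(|x|)$.

The tables also form an explicit list. If tables have $a$ entries and $j$ of these are prescribed, then exactly $2^{a-j}$ tables comply. This is provable by induction on the number of free entries.

For (b), $G_h[T](x,y)$ holds exactly when $y=h(x,r)$ for $r=T(\epsilon)T(1)\cdots T(1^{m-1})$. Each $r$ arises from the same number of tables.

For (c), $K[T](x,y)$ is equivalent to $G[T](x,y)$ or to $H[T](x,y)$, according to $c(x)$. Each table for the selected program has the same number of extensions to a table for $K$. ∎

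## 4. Proof of Theorem A

Given a program $G$, a specification $\Phi$ and a number $n_0$, define the *guard*

$$c(u)\ :\Longleftrightarrow\ \forall z\ \big(|z|\ge n_0\wedge\mathrm{Big}_G(z,u)\to\Phi(z,D_G(z;u),u)\big).$$

Every relevant $z$ satisfies $2^{|z|+1}\le|u|$, so there are at most $|u|$ of them and they can be listed. Thus $c$ is a polynomial-time predicate, and $R$ proves the displayed equivalence.

**Lemma 2.** *Suppose $R\vdash\mathrm{Ev}_\Phi(H)$, and let $K=[c;G,H]$.*

(a) *$R\vdash\mathrm{Ev}_\Phi(K)$, whatever $G$ and $n_0$ are.*

(b) *If $D_G(x)$ meets $\Phi$ at every $x$ of length at least $n_0$, then $K^\eta=G^\eta$ for every $\eta$.*

*Proof.* Under the hypothesis of (b), the guard is always true. This proves (b).

For (a), argue in $R$ by cases.

*Case 1: $c(u)$ holds for all $u$.* Take $v=1^{n_0}$. Suppose $|x|\ge n_0$ and $\mathrm{Big}_K(x,w)$. Then $\mathrm{Big}_G(x,w)$ holds. Applying $c(w)$ with $z=x$ gives $\Phi(x,D_G(x;w),w)$. Since $c(x)$ holds, Lemma 1(c) gives $D_K(x;w)=D_G(x;w)$.

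*Case 2: $c(u)$ fails for some $u$.* Let $z$ witness the failure. For any $x$ with $|x|\ge|u|$, we have $\mathrm{Big}_G(z,x)$, and $D_G(z;x)=D_G(z;u)$ by Lemma 1(a). Failure of $\Phi$ persists when its last argument grows, so $c(x)$ fails.

Let $v_H$ witness $\mathrm{Ev}_\Phi(H)$, and take $v=uv_H$. Suppose $|x|\ge|v|$ and $\mathrm{Big}_K(x,w)$. Then $\mathrm{Big}_H(x,w)$ holds and $D_K(x;w)=D_H(x;w)$. Hence $\Phi(x,D_K(x;w),w)$. ∎

If $\mathrm{Ev}_\Phi(G)$ is true, choose a valid threshold $n_0$ and apply Lemma 2. This proves the last assertion of Theorem A. Together with Theorem 0, it gives (1)⇒(2). The converse follows from Theorem 0 and the soundness of $R$. ∎

## 5. Proofs of Theorem B and Corollary C

At a bad input, a guarded program might have no majority output. The next lemma repairs this for every sampler and every input.

**Lemma 3.** *From a sampler $(h,m)$ one can compute a sampler $h^\sharp$ with the following properties, where $m=m(|x|)$.*

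(a) *For every $x$, some $y$ has $D_{h^\sharp}(x)(y)\ge\frac12+2^{-2m-1}$. The theory $R$ proves this for $D_{G_{h^\sharp}}(x;w)$ under the hypothesis $\mathrm{Big}_{G_{h^\sharp}}(x,w)$.*

(b) *If $D_h(x)(a)\ge1-\delta$ with $\delta\le1/4$, then $D_{h^\sharp}(x)(a)\ge1-2\delta-2^{-2m-1}$.*

*Proof.* Let $N=8(2m+1)$. The sampler $h^\sharp$ works as follows.

1. Draw $N$ independent samples from $D_h(x)$. Let $a^*$ be the value occurring more than $N/2$ times, or $\epsilon$ if there is none.
2. Draw two further independent samples. Output $a^*$ if both equal $a^*$, and output $\epsilon$ otherwise.

Suppose a value $a$ has probability $p\ge0.7$. Summing over the possible sets $I\subseteq\{1,\dots,N\}$ of positions where $a$ occurs gives

$$\Pr[a^*\ne a]\le\sum_{|I|\le N/2}p^{|I|}(1-p)^{N-|I|}\le\big(4p(1-p)\big)^{N/2}\le0.84^{N/2}\le2^{-2m-1},$$

because $0.84^4<1/2$. Therefore

$$D_{h^\sharp}(x)(a)\ge p^2-2^{-2m-1}.\tag{1}$$

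Since $(1-\delta)^2\ge1-2\delta$, this proves (b).

For (a), let $p=i/2^m$ be the largest probability in $D_h(x)$. The integer $2^{2m-1}$ is not a square, so

$$\big|p^2-\tfrac12\big|\ge2^{-2m}.$$

If $p^2>1/2$, then $p>0.7$, and (1) gives the claim. If $p^2<1/2$, then, whatever $a^*$ is, the last two samples both equal it with probability at most $p^2$. So $\epsilon$ is output with probability at least $1-p^2\ge\frac12+2^{-2m}$.

It remains to check that this proof of (a) goes through in $R$. By Lemma 1(b), the probabilities are counts over the $2^{(N+2)m}$ coin strings. The Big hypothesis makes this number at most $|w|$, so the coin strings and the sets $I$ form explicit lists.

Independence is used only through the rule that a product of sets of blocks has cardinality equal to the product of their cardinalities. This follows by induction on the number of blocks. The fact that $i^2\ne2^{2m-1}$ follows by writing $i$ as a power of two times an odd number. The remaining steps are inequalities between explicit sums and products of rationals. ∎

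### Proof of Theorem B(1)

Let $\Psi(x,D)$ say that some value has $D$-probability at least $1-2^{-|x|-2}$. Let $H$ be the program of the constant sampler $\epsilon$. Then $R\vdash\mathrm{Ev}_\Psi(H)$.

For an arbitrary sampler $(h,m)$, apply Lemma 2 to $G_{h^\sharp}$, $\Psi$, $H$ and $n_0=0$. Call the result $K_h$. We claim that

$$R\vdash\mathrm{Ev}_\Psi(K_h)\wedge\mathrm{BE}(K_h)\qquad\text{for every sampler }h.\tag{2}$$

The first conjunct is Lemma 2(a). For the second, argue in $R$. Let $v$ witness the first conjunct, and put

$$k=2^{2m(|v|)+1}.$$

This integer exists because its binary length is polynomial in $|v|$, and $k\ge8$. Assume $\mathrm{Big}_{K_h}(x,w)$.

- If $|x|\ge|v|$, some output has probability at least $3/4\ge\frac12+\frac1k$.
- If $|x|<|v|$, Lemma 1(c) shows that the distribution is either a point mass or that of $h^\sharp$. By Lemma 3(a) and the monotonicity of $m$, some output has probability at least $\frac12+\frac1k$.

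This proves (2).

Now let $g$ be computable in polynomial time with bounded error. By repetition, choose a sampler $h$ for $g$ with error at most $2^{-|x|-4}$. Since $m\ge|x|+1$, Lemma 3(b) bounds the error of $h^\sharp$ by

$$2^{-|x|-3}+2^{-2|x|-3}\le2^{-|x|-2}.$$

Thus $h^\sharp$ meets $\Psi$ at every input. Lemma 2(b) gives $D_{K_h}=D_{h^\sharp}$, so $K_h$ is the required program.

Conversely, suppose $R\vdash\mathrm{BE}(G)$. By soundness, $\mathrm{BE}(G)$ holds with a standard integer $k$. By Theorem 0, a polynomial-time machine samples $D_G$. It outputs the majority value with probability at least $\frac12+\frac1k$ on every input. ∎

### Proof of Theorem B(2)

Let $(h,m)$ be an RP sampler for a language. Apply Lemma 2 to $G_h$ and the specification "$D(1)=0$ or $D(1)\ge1/2$", with $H$ constantly $\epsilon$ and $n_0=0$. The resulting program $K$ has the same distribution as $h$.

In $R$, let $v$ be the threshold given by Lemma 2(a), and take $k=2^{m(|v|)}\ge2$. For $|x|\ge|v|$, the specification gives the required bound. For $|x|<|v|$, Lemma 1 shows that any nonzero probability is at least $2^{-m(|x|)}\ge1/k$. Hence $R\vdash\mathrm{OS}(K)$.

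Conversely, suppose $R\vdash\mathrm{OS}(G)$, and let $k$ be a standard witness. Sample $D_G(x)$ independently $k$ times, and accept if any sample is $1$. This is an RP algorithm. ∎

### Proof of Theorem B(3)

Let a machine sample $f$ with tail polynomial $q$. Define $h(1^t0x,r)$ by simulating the machine on $x$ for $q(|x|+t)$ steps, reading its coins from the start of $r$. Output $1y$ if it halts with output $y$. Otherwise, and on inputs of any other form, output $\epsilon$.

The program $G_h$ reads its coins from $\mathtt{Flip}(\epsilon),\mathtt{Flip}(1),\mathtt{Flip}(11),\dots$, whatever $t$ is. All stages therefore simulate the same run, and $G_h^\infty=f$.

The tail bound says that $G_h$ meets $\Lambda$ everywhere, and the constant program $1$ provably meets $\Lambda$. Theorem A gives a program $K$ with $R\vdash\mathrm{Ev}_\Lambda(K)$ and $K^\eta=G_h^\eta$ for all $\eta$. Hence $K^\infty=f$.

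Conversely, suppose $R\vdash\mathrm{Ev}_\Lambda(G)$, and let $n_0$ be a standard threshold. Using Theorem 0, compute $G^\eta(1^t0x)$ for $t=0,1,\dots$ until a nonempty string appears, and output it without its first bit. Sample each bit of $\eta$ when it is first queried, and store it. Stages $0,\dots,t+n_0$ take time polynomial in $|x|+t$, and they are all empty with probability at most $2^{-t}$. The output distribution is exactly $G^\infty(x)$. ∎

### Proof of Corollary C

**First list.** Enumerate all samplers $h$. Let $M_h$ evaluate the guard of $K_h$, run $h^\sharp$ if the guard holds, and output $\epsilon$ otherwise. A polynomial clock for $M_h$ is computable from $h$, and its distribution is $D_{K_h}$.

By (2) and soundness, $M_h$ computes a function $g_h$ with the stated error bounds. The proof of Theorem B(1) shows that every bounded-error polynomial-time function occurs as some $g_h$.

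**Second list.** Pad $M_h$ so that it uses exactly $\ell=\ell(|x|)\ge|x|$ coins, for a polynomial $\ell$. The machine $M'_h$ runs $M_h$ independently $s=32(\ell+2)$ times. If some value occurs at least $5s/8$ times, it outputs that value. Otherwise it computes $g_h(x)$ exactly by trying all $2^\ell$ coin strings.

On every input, the wrong values have total probability below $1/2$. By Hoeffding's inequality, $M'_h$ errs with probability at most $e^{-s/32}\le2^{-\ell-2}$.

On all but finitely many inputs, $g_h(x)$ has probability at least $3/4$. On these inputs, Hoeffding's inequality bounds the probability of the exhaustive search by $2^{-\ell-2}$. The search costs $2^\ell$ times a polynomial, so its expected cost is polynomial. The remaining inputs add only a constant to the time bound.

For languages, accept exactly when the output is $1$. ∎

## 6. Proof of Theorem D

### The logic

For a vocabulary $\tau$, the sentences of $\mathcal L$ are the sentences of least fixed-point logic (LFP) over $\tau\cup\{<,X\}$. Here $<$ and $X$ are new symbols, and $X$ may have any arity $a\ge1$. This syntax is decidable.

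For a $\tau$-structure $A$, let $p_\varphi(A)$ be the probability that $(A,<,X)\models\varphi$, where $<$ is a uniformly random linear order on $A$ and $X\subseteq A^a$ is independent and uniform. This number is rational and invariant under isomorphism.

Call $A$ *ambiguous* if $0.1<p_\varphi(A)<0.9$. Call $A$ *admissible* if no $\tau$-structure $B$ with $2^{2^{|B|}}\le|A|$ is ambiguous. Define

$$A\models_{\mathcal L}\varphi\quad:\Longleftrightarrow\quad A\text{ is admissible and }p_\varphi(A)>1/\sqrt2 .$$

Every sentence then defines an isomorphism-closed class. We need two facts.

**(F1)** *For each $\varphi$, the structures that are both admissible and ambiguous have bounded size.*

Indeed, if some $B$ is ambiguous, then no structure of size at least $2^{2^{|B|}}$ is admissible.

**(F2)** *Admissibility is decidable within a polynomial time bound computable from $\varphi$.*

For $n=|A|\ge4$, put $\ell=\lfloor\log_2\log_2n\rfloor$. Trying all structures, orders and relations on at most $\ell$ elements takes time $2^{r(\ell)}$, for a polynomial $r$ computable from $\varphi$. We can compute a $d$ with $r(\ell)\le2^\ell+d$ for all $\ell$. The time is then at most $2^dn$. Structures with $n<4$ are always admissible.

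### Every BPP property is definable

Let a probabilistic polynomial-time machine decide a property $Q$, with error at most $0.1$ on every encoding of a structure. Choose $a$ so that it uses at most $n^a$ coins when $n\ge2$, and hard-wire the answers for $n=1$.

Consider the triples $(A,<,X)$ on which the machine accepts, when $A$ is encoded using $<$ and the coins are read from $X$ in lexicographic order. They form a polynomial-time class of ordered structures. By the Immerman–Vardi theorem [13, 19], every such class is defined by an LFP sentence $\varphi$.

We have $p_\varphi(A)\ge0.9$ for $A\in Q$, and $p_\varphi(A)\le0.1$ otherwise. No structure is ambiguous, so every structure is admissible. Hence $\varphi$ defines $Q$ in $\mathcal L$.

### The probabilistic evaluator

Given $A$ with $n$ elements, reject if $A$ is not admissible. Otherwise perform two independent trials. In each trial, give every element a random key of $n+1$ bits, and choose $X$ at random. If two keys coincide within either trial, answer by a fair coin. Otherwise order the elements by their keys, and accept exactly when $\varphi$ holds in both trials.

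A polynomial clock for this algorithm is computable from $\varphi$. Let $\gamma$ be the probability that no collision occurs. Then

$$\gamma\ge1-n(n-1)2^{-n-1}\ge\tfrac12.$$

Conditioned on no collision, the two orders are independent and uniform. On admissible $A$, the acceptance probability is therefore exactly

$$\tfrac12+\gamma\big(p_\varphi(A)^2-\tfrac12\big).$$

Since $p_\varphi(A)$ is rational, this differs from $1/2$. It exceeds $1/2$ exactly when $A\models_{\mathcal L}\varphi$.

If $A$ is not ambiguous, the distance from $1/2$ is at least $0.15$. By (F1), only finitely many other inputs remain, and on each the distance is positive. The algorithm thus has bounded error. This proves part (1).

### The deterministic evaluator

Assume $\mathrm{prBPP}=\mathrm{prP}$. Then a deterministic polynomial-time algorithm estimates the acceptance probability of a given Boolean circuit to within $1/20$. To see this, solve the promise problems "at least $(i+1)/40$, or at most $i/40$" for $0\le i<40$. Fix one such estimation algorithm.

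Given $A$, proceed as follows.

1. Reject if $A$ is not admissible.
2. Build a circuit $C_A$ whose inputs are the bits of $X$ and a key of $n+5$ bits for each element. It orders the elements by key, breaks ties by the input order, and evaluates $\varphi$.
3. Compute an estimate $\tilde p$ of the acceptance probability of $C_A$.
4. Accept if $\tilde p\ge0.8$, and reject if $\tilde p\le0.2$.
5. Otherwise compute $p_\varphi(A)$ exactly, by trying all orders and relations. Accept exactly when $p_\varphi(A)^2>1/2$.

The keys collide with probability at most $\binom n2 2^{-n-5}\le1/64$. Hence

$$|\tilde p-p_\varphi(A)|\le\tfrac1{20}+\tfrac1{64}<0.07.$$

*Correctness.* Acceptance in step 4 implies $p_\varphi(A)>0.73>1/\sqrt2$. Rejection in step 4 implies $p_\varphi(A)<0.27$. Steps 1 and 5 are exact. So the algorithm is correct on every input. Its answer is therefore invariant under isomorphism, although $\tilde p$ need not be.

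*Running time.* Steps 1–4 have a polynomial time bound computable from $\varphi$. Step 5 is reached only when $A$ is admissible and $0.13<p_\varphi(A)<0.87$. By (F1), this happens on only finitely many inputs. The total time is $q(n)+O(1)$.

These machines form a computable list of polynomial-time, isomorphism-invariant algorithms. Every polynomial-time property occurs, because it is a BPP property.

For $k$-ary queries, add $k$ unary relation symbols to $\tau$ and output

$$\{(a_1,\dots,a_k):(A,\{a_1\},\dots,\{a_k\})\models_{\mathcal L}\varphi\}.$$

This lists exactly the polynomial-time $k$-ary queries, and proves part (2). ∎

Some derandomization is necessary for this logic. If $\mathcal L$ defines only polynomial-time properties, then part (1), applied to word structures, gives $\mathrm{BPP}=\mathrm P$.

## 7. Proof of Theorem E

View an oracle as a family of *blocks* $O_{j,n}\subseteq\{0,1\}^n$, and call $j$ the *column*. A block is *clear* if its density is at most $1/4$ or at least $3/4$. Put

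$$L_j(O)=\{1^n: O_{j,n}\text{ has density at least }3/4\}.$$

If all but finitely many blocks in column $j$ are clear, sampling shows that $L_j(O)\in\mathrm{BPP}^O$.

A *condition* fixes finitely many blocks and names a finite set $J$ of columns. We identify it with the set of oracles that agree with the fixed blocks and whose other blocks in the columns of $J$ are clear. This set is nonempty and closed. We shrink a condition by enlarging $J$, or by *freezing* finitely many blocks of one of its members.

We construct a decreasing sequence of conditions and take $O$ in their intersection, which is nonempty by compactness. Let $W_e^U$ be the $e$-th set of machines recursively enumerable in $U$. We carry out tasks $(e)$ and $(e,M,d)$, for all indices $e$, machines $M$ and integers $d\ge1$. Task $(e)$ precedes every task $(e,M,d)$.

**Task $(e)$.** Suppose there are an oracle $U$ in the current condition, a machine $M\in W_e^U$ and an input on which all paths of $M^U$ halt and the acceptance probability lies in $(1/3,2/3)$. The computation tree is finite by König's lemma. Freeze the blocks queried in this tree and in the enumeration of $M$. Then $W_e^O$ violates the error requirement, and we skip all tasks $(e,M,d)$.

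Otherwise, call the current condition $\mathcal C_e$. Choose a column $j_e\notin J$ and add it to $J$. This ensures $L_{j_e}(O)\in\mathrm{BPP}^O$.

**Task $(e,M,d)$.** If no oracle $U$ in the current condition has $M\in W_e^U$, do nothing. Otherwise freeze the blocks used in one such enumeration, and call the resulting condition $\mathcal C$. Choose $n$ such that block $(j_e,n)$ is not fixed and $t:=n^d+d<2^n/12$.

*Claim.* For some $U\in\mathcal C$, the computation $M^U(1^n)$ either has a path that does not halt within $t$ steps, or errs about $L_{j_e}(U)$ with probability greater than $1/3$.

Suppose not. Fix $U\in\mathcal C$, and let $U[B]$ be $U$ with block $(j_e,n)$ replaced by $B$. For clear $B$ we have $U[B]\in\mathcal C$. For every $B$ we have $U[B]\in\mathcal C_e$ and $M\in W_e^{U[B]}$.

Every path of $M^{U[B]}(1^n)$ halts within $t$ steps. Indeed, let $B'$ be the set of members of $B$ queried in the first $t$ steps of the path. Then $|B'|\le t$, so $B'$ is clear, and the same $t$ steps occur with oracle $U[B']$.

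By the outcome of task $(e)$, the acceptance probability $\alpha(B)$ of $M^{U[B]}(1^n)$ therefore lies outside $(1/3,2/3)$ for every $B$.

We finish with a sensitivity argument, as in Nisan [17]. The full block has $\alpha\ge2/3$, so there is an inclusion-minimal $B$ with $\alpha(B)\ge2/3$. Correctness on clear blocks forces $|B|>2^n/4$. For each $z\in B$, minimality gives $\alpha(B\setminus\{z\})\le1/3$. Hence the computation with oracle $U[B]$ queries $z$ with probability at least $1/3$. Its expected number of queries is at least

$$|B|/3>2^n/12>t,$$

a contradiction. This proves the claim.

Take $U$ as in the claim. Freeze block $(j_e,n)$ and all blocks queried in the first $t$ steps of any path. Then $M^O$ does not decide $L_{j_e}(O)$ in time $n^d+d$ with error at most $1/3$.

Finally, suppose that every machine in $W_e^O$ runs in worst-case polynomial time and satisfies the error requirement. Then task $(e)$ took its second branch, so $L_{j_e}(O)\in\mathrm{BPP}^O$. For every $M\in W_e^O$, all the tasks $(e,M,d)$ acted. Hence no machine in $W_e^O$ decides this language. ∎
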